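\documentclass[twocolumn,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Magnetic and $c$-axis optical gaps in a doped interacting bilayer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rigorous bounds on the spin susceptibility and the $c$-axis conductivity are derived for a two-dimensional bilayer of interacting electrons. Whenever an isolated rung has a spin gap that is large compared with the in-plane couplings, the Knight shift lies between two Arrhenius laws with nearly equal activation energies. The bounds are uniform in system size, hold down to zero temperature, and allow the singlet excitations to be gapless. In the doped bilayer $t$-$J$ model with strong interlayer exchange $J_\perp$, the activation energy is $J_\perp/2-t_\perp+O(t,J)$, whereas the $c$-axis absorption freezes out up to the frequency $J_\perp-O(t,J)$. One mechanism can therefore produce both gaps without their scaling with each other.
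\end{abstract}

\maketitle

Two of the clearest signatures of the pseudogap in underdoped cuprates are the fall of the NMR Knight shift on cooling \cite{Alloul,Takigawa} and the loss of low-frequency weight in the $c$-axis conductivity $\sigma_c(\omega)$ \cite{Homes93,Homes95}. They develop over a similar range of temperature \cite{Puchkov}, but their energy scales behave differently. The magnetic gap shrinks quickly with doping \cite{Williams}, while the optical gap hardly moves \cite{Homes95}.

Does this difference require two mechanisms? Wu, Statt, Hsueh, and Carbotte \cite{Wu} examined the question for free electrons in two coupled layers, where the splitting of the bands gives an optical gap. To second order in the interlayer hopping $t_\perp$ they found no magnetic gap. This finding and the data led them to favor two mechanisms, although they left a common origin open. To learn what a common origin would imply, one must control both responses in a single interacting model at finite doping.

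A natural candidate is singlet pairing across the bilayer \cite{DRS,MM,UL}, which has been studied by approximate methods and on small clusters \cite{Eder}. Rigorous information is scarce. The undoped bilayer is gapped at strong interlayer exchange \cite{Yarotsky,GroverBilayer}, but those proofs rely on a gap in the whole spectrum, which mobile pairs are expected to close. For the attractive Hubbard model, Kubo and Kishi \cite{KK} bounded the spin susceptibility by a constant of order $1/|U|$. The closest work is that of Grover \cite{Grover}, who proved a spin gap in that model at strong attraction and any filling, and asked whether other systems with gapless sectors could be treated. His proof uses the fact that unpaired electrons trace out nonbranching world lines. Its thermal estimate concerns the mean absolute magnetization per site, which does not control the zero-field susceptibility of a large system.

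Here we allow arbitrary spin-rotation-invariant couplings, for which world lines branch, and bound the zero-field susceptibility from both sides [Eqs.~(\ref{upper}) and (\ref{lower})]. We then specialize to the bilayer $t$-$J$ model and locate both its magnetic gap [Eq.~(\ref{chitJ})] and its optical gap [Eqs.~(\ref{optical}) and (\ref{onset})]. No positivity of path-integral weights is needed.

Consider $N=L^2$ rungs on a periodic square lattice, with $L\ge4$ even, and the translation-invariant Hamiltonian
\begin{equation}
H=\sum_x h_x+V,\qquad V=\sum_{\langle xy\rangle}V_{xy}.
\end{equation}
Every term conserves electron number and commutes with spin rotations. The rung term $h_x$ contains all couplings within a rung and the chemical potential. Averages are grand canonical, $\beta=1/T$, and $\hbar=k_B=1$.

Let $h_x$ have $D$ eigenstates $\alpha$, chosen with definite electron number, total spin, and $m_\alpha=2S^z_\alpha$. Of these, $D_0$ are singlets, and we call the others \emph{magnetic}. We assume that a lowest state $g$ is a singlet and set its energy to zero. The spin gap of the rung is
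\begin{equation}
\Delta=\min_{\alpha\ {\rm magnetic}}E_\alpha .
\end{equation}
The other singlets may have any energies $E_\alpha\ge0$, so the decoupled ground state may be extensively degenerate.

We use the Hubbard operators $X_x^{\alpha\alpha'}=|\alpha\rangle\langle\alpha'|$, which commute or anticommute on different rungs, and write
\begin{equation}
V_{xy}=\sum v^{\alpha\alpha'}_{\gamma\gamma'}X_x^{\alpha\alpha'}X_y^{\gamma\gamma'},
\qquad
\sum_{\alpha'\gamma\gamma'}|v^{\alpha\alpha'}_{\gamma\gamma'}|\le w .
\label{w}
\end{equation}
The number $w$ is chosen so that the inequality holds for every $\alpha$ and for either end of each bond. By hermiticity it also holds with $\alpha'$ fixed in place of $\alpha$, and $\|V_{xy}\|\le w$. We put
\begin{equation}
A=8w
\end{equation}
and assume $A<\Delta$ throughout.

All our results come from one estimate on imaginary-time correlation functions. A \emph{monomial} is a product of Hubbard operators on distinct rungs. Its factor $X_x^{\alpha\alpha'}$ has an outgoing leg $\alpha$ and an incoming leg $\alpha'$ on rung $x$. A leg is \emph{open} if its label is magnetic. For an ordered list $W$ of monomials at times $0\le\tau_1\le\dots\le\tau_r\le\beta$, define
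\begin{equation}
\langle W\rangle=\frac1Z\Tr\bigl[e^{-(\beta-\tau_r)H}O_r\cdots
e^{-(\tau_2-\tau_1)H}O_1e^{-\tau_1H}\bigr].
\end{equation}
Monomials have norm at most one. H\"older's inequality for traces, with exponent $\beta/u$ for each factor $e^{-uH}$, therefore gives
\begin{equation}
|\langle W\rangle|\le1 .
\label{holder}
\end{equation}

We improve on this by removing the open legs one at a time, in any prescribed order. Suppose that $O$ has an open incoming leg $\alpha$ on rung $x$. Write $O=\pm O'a$, where $a=X_x^{g\alpha}$ and $O'$ has $g$ on that leg. Since $[a,h_x]=E_\alpha a$,
\begin{align}
a\,e^{-uH}={}&e^{-uE_\alpha}e^{-uH}a\nonumber\\
&-\int_0^u du'\,e^{-u'E_\alpha}e^{-u'H}[a,V]\,e^{-(u-u')H}.
\label{move}
\end{align}
With this identity we carry $a$ backward in time around the trace, as in Gaudin's proof of Wick's theorem and its extension to spins \cite{Gaudin,VLP}. Passing a monomial that does not involve $x$ costs at most a sign. We stop at the first monomial that does involve $x$, a time $u\le\beta$ away. If there is no other, this is $O'$ itself after a full turn. The result is
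\begin{equation}
\langle W\rangle=\pm e^{-uE_\alpha}\langle W_0\rangle
+\sum_i\int_0^u\!du'\,(\pm v_i)\,e^{-u'E_\alpha}\langle W_i(u')\rangle .
\label{step}
\end{equation}
The terms are of two kinds.

(i)~\emph{Closing.} In $W_0$ the operator $a$ multiplies the monomial it has reached. The product vanishes unless the outgoing leg there is $\alpha$, in which case that leg becomes $g$. Two open legs disappear.

(ii)~\emph{Scattering.} The list $W_i(u')$ contains a new monomial, taken from $aV_{xy}$ or $V_{xy}a$ for one of the four neighbors $y$. The first product selects the terms of $V_{xy}$ with outgoing leg $\alpha$ on $x$. The second selects those with incoming leg $g$ on $x$. Hence $\sum_i|v_i|\le4(w+w)=A$. The number of open legs grows by at most three.

An open outgoing leg is treated in the same way, by carrying $X_x^{\alpha g}$ forward in time.

Each history of such steps defines a diagram $\Gamma$. Its \emph{sources} are the original monomials. Its \emph{vertices} are the terms of $V$ that were used, and $|\Gamma|$ is their number. Its \emph{lines} are the time intervals traversed, each on a definite rung and with a magnetic label. In the case $aV_{xy}$ the line ends on the vertex. In the case $V_{xy}a$ it passes the vertex, and its loose end is an open leg to be continued later. A history stops when no open leg remains, and we then call its diagram \emph{closed}. In a closed diagram every magnetic leg of a source or vertex carries exactly one line, and every line joins an outgoing leg to an incoming leg with the same label.

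To sum over histories, choose $A<\eta\le\Delta$ and put $\theta=A/\eta$. Factor the coefficients in Eq.~(\ref{step}) as
\begin{align}
e^{-uE_\alpha}&=e^{-u(E_\alpha-\eta)}\bigl[e^{-\eta u}\bigr],\nonumber\\
|v_i|e^{-u'E_\alpha}&=\theta\,e^{-u'(E_\alpha-\eta)}
\bigl[\eta e^{-\eta u'}|v_i|/A\bigr].
\end{align}
After summation over $i$ and integration over $u'$, the bracketed factors add up to at most $e^{-\eta u}+(1-e^{-\eta u})=1$. Thus, after any number of steps, their products form a measure on histories of total mass at most one. The remaining factors multiply to
\begin{equation}
B(\Gamma)=\theta^{|\Gamma|}
\exp\Bigl[-\sum_{\rm lines}(E_\alpha-\eta)\times{\rm length}\Bigr].
\end{equation}
If $W$ has $k_0$ open legs, a history that is unfinished after $k$ steps satisfies $k_0-2(k-|\Gamma|)+3|\Gamma|>0$. By Eq.~(\ref{holder}), all such histories together contribute at most $\theta^{(2k-k_0)/5}$. Letting $k\to\infty$, and applying Eq.~(\ref{holder}) to the finished histories, we obtain
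\begin{equation}
|\langle W\rangle|\le\sup_{\Gamma\ {\rm closed}}B(\Gamma).
\label{master}
\end{equation}
A correlation function is thus bounded by its largest diagram, and no counting of diagrams is required.

Conservation laws restrict the closed diagrams. Define the \emph{flux} $q(\tau)$ as the sum of $m_\alpha$ over the lines present at time $\tau$. Every vertex conserves $S^z$ and singlet legs carry none. So $q$ jumps only at sources, by the amount by which they change $M=2S^z_{\rm tot}$.

Suppose now that the sources form two groups at lattice distance $d$, and that one group changes $M$ by a nonzero net amount. The bonds that carry vertices must connect the groups. Otherwise the flux on the rungs connected to that group could not be periodic in $\tau$. Hence $|\Gamma|\ge d$, and
\begin{equation}
|\langle W\rangle|\le\theta^{\,d}.
\label{decay}
\end{equation}
In particular, spin correlations decay exponentially, at a rate bounded below independently of temperature.

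We turn to the Knight shift. It is proportional to the susceptibility per rung,
\begin{equation}
\chi=\frac{\mu_B^2}{NT}\langle M^2\rangle
=\frac{\mu_B^2}{T}\sum_\alpha m_\alpha\langle X_x^{\alpha\alpha}M\rangle .
\end{equation}
We expand with the single source $X_x^{\alpha\alpha}$, leaving the factor $M$ in its place. Because
\begin{equation}
X^{g\gamma}M=(M+m_\gamma)X^{g\gamma},\quad
MX^{\gamma g}=X^{\gamma g}(M+m_\gamma),
\end{equation}
each line that passes this factor shifts it by $m_\gamma$. Its norm grows at most linearly with the number of steps, so the unfinished histories still drop out. In a closed diagram the factor has become $M+q$, where the flux $q$ is now constant in time.

The monomials left at the end have only singlet legs, so they commute with spin rotations. A rotation that reverses $M$ then shows that the term containing $M$ vanishes. Only the term $q$ survives, and
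\begin{equation}
|\langle X_x^{\alpha\alpha}M\rangle|\le\sup_{\Gamma\ {\rm closed}}|q|\,B(\Gamma).
\end{equation}
Let $m_*=\max_\alpha|m_\alpha|$ and $z=e^{-\beta(\Delta-\eta)}$, with $\eta<\Delta$. A diagram of flux $q$ has at least $j=\lceil|q|/m_*\rceil$ lines at every time. Therefore $|q|B\le m_*jz^j\le m_*z/(1-z)$. Letting $\eta\downarrow A$ gives, for all $T$ and $L$,
\begin{equation}
\boxed{\ \frac{T\chi}{\mu_B^2}\le
\frac{m_*\sum_\alpha|m_\alpha|}{e^{(\Delta-A)/T}-1}\ }
\label{upper}
\end{equation}
Taking $T\to0$ at fixed $L$ shows that every eigenstate of $H$ with nonzero spin lies at least $\Delta-A$ above the ground state.

For the converse bound we assume $\Delta\ge2A$ and take $\theta=1/2$. We use an uncertainty relation for the square root of the density matrix, $\psi=e^{-\beta H/2}/\sqrt Z$. Lee \cite{Lee} used such a relation for charge fluctuations under a clustering hypothesis, whose role is played here by Eq.~(\ref{decay}). A general lower bound on the susceptibilities of spin systems, with an unspecified constant in the exponent, is given in Ref.~\cite{Convex}.

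Choose a singlet $\ell$ and a magnetic multiplet $\{|j\rangle\}$ of energy $\Delta$, labeled by $S^z$. Put $a_{x,j}=X_x^{\ell j}$ and $b_j=\langle j+1|S^+|j\rangle$, and define
\begin{equation}
Y=\sum_{x,j}b_j\bigl(a^\dagger_{x,j+1}\psi\,a_{x,j}
-a_{x,j}\psi\,a^\dagger_{x,j+1}\bigr).
\end{equation}
The total spin commutes with $\psi$, and $[a_{x,j},S^-_{\rm tot}]=b_ja_{x,j+1}$. Cyclicity of the trace then gives
\begin{equation}
\Tr(\psi S^-_{\rm tot}Y)=NG\sum_jb_j^2,\qquad
G=\Tr(\psi a\psi a^\dagger),
\end{equation}
where by symmetry $a$ is any of the $a_{x,j}$.

For each pair of rungs $x,y$ and each pair $j,j'$, the quantity $\Tr Y^\dagger Y$ contains four correlation functions with sources at times $0$ and $\beta/2$. In each of them the sources on $y$ raise $M$ by two and those on $x$ lower it by two. Since $\sum_y2^{-|x-y|}\le9$, Eq.~(\ref{decay}) yields $\Tr Y^\dagger Y\le36N(\sum_jb_j)^2$. Every $b_j$ in the sum is at least one, so the Cauchy--Schwarz inequality gives
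\begin{equation}
\langle M^2\rangle=2\langle S^-_{\rm tot}S^+_{\rm tot}\rangle\ge NG^2/18 .
\end{equation}

It remains to bound $G=\langle a(\beta/2)a^\dagger\rangle$. This is the integral of $e^{-\beta\omega/2}$ against a positive spectral measure. The measure has mass $p_\ell=\langle X_x^{\ell\ell}\rangle$ and first moment
\begin{equation}
\langle a[H,a^\dagger]\rangle\le\Delta p_\ell+A\sqrt{p_\ell},
\end{equation}
because $\|[V,a^\dagger]\|\le A$. Jensen's inequality gives $G\ge p_\ell\exp[-\beta(\Delta+A/\sqrt{p_\ell})/2]$.

The free energy is at most the mean energy of the state with $g$ on every rung. Since $\|V\|\le2wN$ and the entropy is at most $N\ln D$,
\begin{equation}
\langle h_x\rangle\le A/2+T\ln D .
\label{energy}
\end{equation}
For $T\le\Delta/(4\ln D)$, a rung is therefore magnetic with probability at most $1/2$, and we can choose $\ell$ with $p_\ell\ge1/(2D_0)$. In this range of temperature
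\begin{equation}
\boxed{\ \frac{T\chi}{\mu_B^2}\ge\frac{1}{72D_0^2}\,
e^{-(\Delta+\sqrt{2D_0}\,A)/T}\ }
\label{lower}
\end{equation}
Equations (\ref{upper}) and (\ref{lower}) fix the activation energy of the Knight shift at $\Delta+O(A)$.

We now apply these results to the bilayer $t$-$J$ model. With layer index $l=1,2$ and double occupancy projected out,
\begin{align}
h_x={}&-t_\perp\sum_\sigma(c^\dagger_{1\sigma}c_{2\sigma}+{\rm h.c.})
-\mu(n_1+n_2)\nonumber\\
&+J_\perp({\bf S}_1\cdot{\bf S}_2-n_1n_2/4)+{\rm const},\nonumber\\
V_{xy}={}&-t\sum_{l\sigma}(c^\dagger_{xl\sigma}c_{yl\sigma}+{\rm h.c.})\nonumber\\
&+J\sum_l({\bf S}_{xl}\cdot{\bf S}_{yl}-n_{xl}n_{yl}/4),
\end{align}
where all four couplings are nonnegative. A rung has nine states. They are the empty state $0$, the two-electron singlet $s$, the bonding and antibonding one-electron states $|\pm,\sigma\rangle$, and a triplet. Writing $\mu=-J_\perp/2+\delta$, their energies are
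\begin{gather}
E_0=|\delta|+\delta,\qquad E_s=|\delta|-\delta,\qquad
E_{\rm tr}=J_\perp+E_s,\nonumber\\
E_\pm=\Delta_\pm+|\delta|,\qquad
\Delta_\pm=J_\perp/2\mp t_\perp .
\end{gather}
We take $\Delta_+>0$. Then $D_0=2$ and $\Delta_+\le\Delta\le\Delta_++|\delta|$.

To evaluate $w$, write the hopping in terms of $c_{\pm\sigma}=(c_{1\sigma}\pm c_{2\sigma})/\sqrt2$. Each of these operators has four nonzero matrix elements, of moduli $1,1,2^{-1/2},2^{-1/2}$. The moduli in a given row, summed over the four operators and their adjoints, total at most $4$. The hopping thus contributes at most $4(2+\sqrt2)t$ to the sum in Eq.~(\ref{w}). The exchange, written in terms of ${\bf S}_1\pm{\bf S}_2$ and $n_1\pm n_2$, contributes at most $(5+\sqrt2)J$ for a one-electron row and $(7+\sqrt2)J$ for a two-electron row. We may therefore take
\begin{equation}
w=14t+9J,\qquad A=112t+72J .
\end{equation}

Let $0<n<2$ be the mean number of electrons per rung, and put $\xi=\min(n,2-n)$. The list of energies shows that $\langle h_x\rangle\ge|\delta|\xi$, so Eq.~(\ref{energy}) gives $|\delta|\le(A/2+T\ln9)/\xi$. At fixed density our bounds become
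\begin{equation}
\frac{9^{-1/\xi}}{288}\,e^{-\beta[\Delta_++2A+A/(2\xi)]}
\le\frac{T\chi}{\mu_B^2}\le\frac{16}{e^{\beta(\Delta_+-A)}-1}.
\label{chitJ}
\end{equation}
The upper bound needs only $\Delta_+>A$. The lower one holds for $\Delta_+\ge2A$ and $T\le\Delta_+/9$. The magnetic gap is thus $J_\perp/2-t_\perp$, up to in-plane corrections, at every doping.

Next we consider the optical response, with $\Delta_+\ge2A$. Setting the electron charge and the layer spacing to one, the current across the bilayer is
\begin{equation}
I=it_\perp(K-K^\dagger),\qquad
K=\sum_{x\sigma}X_x^{(-,\sigma)(+,\sigma)} .
\end{equation}
The Kubo formula relates it to the real part of the conductivity per rung,
\begin{equation}
\frac1N\langle I(\beta/2)I\rangle
=\frac1\pi\int_0^\infty d\omega\,
\frac{\omega\,\sigma_c(\omega)}{\sinh(\beta\omega/2)} .
\label{kubo}
\end{equation}

The current carries no spin, but it is odd under exchange of the layers. The states $0$, $s$, and $|+,\sigma\rangle$ are even, while $|-,\sigma\rangle$ and the triplet are odd. Every vertex conserves this parity, so the product of the parities of the lines changes only at odd sources. The argument for Eq.~(\ref{decay}) therefore applies to two odd sources as well.

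Take a closed diagram with current sources on $x$ at time $\beta/2$ and on $y$ at time $0$. Its flux $q$ is constant, and its parity is odd on one half of the time circle. At a time $\tau$ in that half there must be a triplet line or an antibonding line. If there is an antibonding line and $q$ is even, a second one-electron line is present at $\tau$. If $q$ is odd, a one-electron line is present at $\tau+\beta/2$. Since $\Delta_++\Delta_-=J_\perp\le E_{\rm tr}$, in every case the rates $E_\alpha-\eta$ at the two times add up to at least $J_\perp-2\eta$. With $\eta=2A$,
\begin{equation}
B(\Gamma)\le2^{-|x-y|}\,e^{-\beta(J_\perp-4A)/2}.
\end{equation}
The current has four monomials per rung, so the left side of Eq.~(\ref{kubo}) is at most $144\,t_\perp^2e^{-\beta(J_\perp-4A)/2}$. The kernel in that equation decreases with $\omega$, and $\sigma_c\ge0$. Hence for every $\Omega>0$, $\mu$, $T$, and $L$,
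\begin{equation}
\boxed{\ \int_0^\Omega\!\sigma_c(\omega)\,d\omega\le
\frac{72\pi t_\perp^2}{\Omega}\,
e^{-(J_\perp-4A-\Omega)/2T}\ }
\label{optical}
\end{equation}
All absorption below $J_\perp-4A$ freezes out on cooling, and this frequency does not depend on $t_\perp$.

We finally show that absorption does occur near $J_\perp$. For this we take $J=0$ and $t,t_\perp>0$, let $T\to0$ at fixed $L$ and $\mu$, and suppose that the resulting density has $\xi>0$. Below, $c$ and $C$ denote positive numerical constants, and we assume $t\le c\,\xi\Delta_+$ with $c$ small. Let $\Psi$ be the limit of $\psi$, regarded as a Hilbert--Schmidt vector, and let $\hat\omega$ be $H$ minus its ground-state energy.

On a bond $b=\langle xy\rangle$ define $|\phi\rangle=(|0s\rangle+|s0\rangle)/\sqrt2$ and
\begin{equation}
|pp'\rangle=(c^\dagger_{xp\uparrow}c^\dagger_{yp'\downarrow}
-c^\dagger_{xp\downarrow}c^\dagger_{yp'\uparrow})|00\rangle/\sqrt2 ,
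\end{equation}
where $p,p'=\pm$. The only part of $V_b$ with no open incoming leg is
\begin{equation}
U_b=-\sqrt2\,t\,(|{++}\rangle-|{--}\rangle)\langle\phi| .
\end{equation}
Put $F=\sum_bF_b$, with $F_b=\sqrt2\,t\,(|{+-}\rangle+|{-+}\rangle)\langle\phi|$. Commuting $K$, $K^\dagger$, and $F$ with $H$ gives
\begin{align}
(\hat\omega-2t_\perp)K\Psi&=(F+R)\Psi,\nonumber\\
(\hat\omega+2t_\perp)K^\dagger\Psi&=(-F+R')\Psi,\nonumber\\
(\hat\omega-J_\perp)F\Psi&=[V,F]\Psi .
\label{eom}
\end{align}
Here $R$ and $R'$ are sums of bond monomials with coefficients $O(t)$, each having an open incoming leg. All monomials on the right sides are local and odd under layer exchange.

We apply Eq.~(\ref{master}) with $\eta=\Delta_+/2$. Equal-time correlations of these monomials are bounded by $\theta^d$, with $\theta=O(t/\Delta_+)$. In $\langle R^\dagger R\rangle$, $\langle R'^\dagger R'\rangle$, and $\langle F_b^\dagger F_{b'}\rangle$ with $b\ne b'$, a closed diagram without vertices needs a line of length $\beta$, whose weight vanishes as $T\to0$. For these the bound improves to $\theta^{\max(d,1)}$. Let $P$ be the probability of $\phi$, averaged over bonds. Since $F_b^\dagger F_b=4t^2|\phi\rangle\langle\phi|$, summing over positions gives
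\begin{align}
\|R\Psi\|^2+\|R'\Psi\|^2&\le CNt^3/\Delta_+,\nonumber\\
\|[V,F]\Psi\|^2&\le CNt^4,\nonumber\\
\|F\Psi\|^2&\ge N(8t^2P-Ct^3/\Delta_+).
\label{norms}
\end{align}

A variational argument bounds $P$ from below. Let $e$ be the energy per rung, evaluated with the Hamiltonian at $\delta=0$. Our state minimizes $e$ among states of the same mean density. Cover the lattice by disjoint bonds. With probability $\xi$, put a bond in the best combination of $|\phi\rangle$ and $|{++}\rangle$, whose energy is $\Delta_+-(\Delta_+^2+2t^2)^{1/2}\le-t^2/(2\Delta_+)$. Otherwise put it in $|00\rangle$ if $n\le1$ and in $|ss\rangle$ if $n>1$. Hopping between different bonds averages to zero, so $e\le-\xi t^2/(4\Delta_+)$.

In the other direction, let $\nu$ be the probability that a rung is magnetic. By the Cauchy--Schwarz inequality, the terms $U_b+U_b^\dagger$ contribute at least $-8t\sqrt{\nu P}$ to $e$. The rest of $V_b$ acts only when $b$ contains a magnetic rung, and contributes at least $-4w\nu\ge-\Delta_+\nu/2$. Thus
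\begin{equation}
e\ge\Delta_+\nu/2-8t\sqrt{\nu P}\ge-32t^2P/\Delta_+ ,
\end{equation}
and so $P\ge\xi/128$.

Equation (\ref{norms}) now gives $\|F\Psi\|^2\ge N\xi t^2/32$. By the last of Eqs.~(\ref{eom}) and Chebyshev's inequality, at least half of this weight lies in a window $|\omega-J_\perp|\le Ct/\sqrt\xi$. In that window $\Delta_+\le\omega-2t_\perp\le3\Delta_+$. We project the first two of Eqs.~(\ref{eom}) on the window and solve for $(K-K^\dagger)\Psi$. The coefficient of $F\Psi$ is
\begin{equation}
\frac1{\omega-2t_\perp}+\frac1{\omega+2t_\perp}\ge\frac1{3\Delta_+}.
\end{equation}
The terms $R$ and $R'$ give a relative correction of at most $C[t/(\xi\Delta_+)]^{1/2}\le1/2$. At $T=0$ the conductivity is $\pi/(N\omega)$ times the spectral density of $I\Psi$, and therefore
\begin{equation}
\int_{|\omega-J_\perp|\le Ct/\sqrt\xi}\sigma_c(\omega)\,d\omega
\ge c\,\xi\,\frac{t_\perp^2t^2}{J_\perp\Delta_+^2},
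\label{onset}
\end{equation}
uniformly in $L$. Together with Eq.~(\ref{optical}), this places the absorption edge at $J_\perp+O(t)$.

These results bear on the comparison of NMR and infrared data in three ways. First, interlayer singlet formation alone opens both gaps, at any doping and whatever state the pairs form. Second, where both gaps have been located, they obey
\begin{align}
\Delta_{\rm mag}&=J_\perp/2-t_\perp+O(t),\nonumber\\
\Delta_{\rm opt}&=J_\perp+O(t)=2\Delta_{\rm mag}+2t_\perp+O(t),
\end{align}
with corrections that depend on $\xi$. The reason is that a pair broken thermally can put both electrons into bonding states, while a pair broken by $c$-axis light must put one into an antibonding state. The optical gap is the band splitting, as in the free-electron picture of Ref.~\cite{Wu}, plus twice the magnetic gap. Third, if $t_\perp$ grows with doping, as is assumed in that work, the magnetic gap shrinks while the optical gap stays fixed. A lack of scaling between the two gaps is therefore not in itself a proof of two mechanisms.

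The scope of the calculation is limited. Our constants are much less favorable than those of Ref.~\cite{Grover} for the Hubbard model, and they require $J_\perp$ to exceed $t$ by a factor of a few hundred. Real cuprates have $J_\perp\ll t$. We make no claim that interlayer pairing causes their pseudogap, and we do not address its $d$-wave anisotropy. The optical bounds need equivalent layers, but the magnetic bounds do not. A level offset $\epsilon$ between the layers, as in a plane-chain bilayer, only replaces $t_\perp$ by $(t_\perp^2+\epsilon^2/4)^{1/2}$ in $\Delta_\pm$ and changes the numerical factors in $w$.

To conclude, the spin gap of a rung survives all sufficiently weak nearest-neighbor couplings that conserve spin and charge, and it sets the activation energy of the Knight shift even when the singlet sector has no gap. In the doped bilayer $t$-$J$ model at strong interlayer exchange, the same interaction opens a $c$-axis optical gap, and the two gaps can be varied independently.

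\end{document}
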